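\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Toric vector bundles on Payne's threefold and hinged functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

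\begin{abstract}
We give a construction of toric vector bundles that works on complete toric varieties with no nontrivial line bundles. Our main example is Payne's threefold, where every toric vector bundle of rank at most $3$ is trivial. We exhibit a nontrivial toric vector bundle on it, and prove that every equivariant coherent sheaf on it is a quotient of a toric vector bundle. The same holds for general small deformations of the face fan of any centrally symmetric cubical $3$-polytope of Picard number one. We also construct nontrivial toric vector bundles on the varieties of Perling and Schr\"oer in every dimension. The tools are convex functions that bend inside some cones of the fan, which we call hinged functions, and a way of translating them so that their bends cancel in pairs.
\end{abstract}
\maketitle

\section{Introduction}

Klyachko~\cite{Kly} classified the torus equivariant vector bundles, or \emph{toric vector bundles}, on a toric variety $X$ by means of compatible filtrations of a vector space. When $X$ is projective or $\Q$-factorial, examples can be built from line bundles. A complete toric variety may have trivial Picard group, however, and then the classification gives no indication of whether the compatibility conditions have interesting solutions. This leads to the following problem, raised by Payne~\cite{Pay} and recently taken up by Cristancho~\cite{Cri}.
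\begin{quote}
\centering
\emph{Which complete toric varieties carry a nontrivial toric vector bundle?}
\end{quote}
Here \emph{nontrivial} means that the underlying vector bundle is not free. The problem comes from Totaro's work~\cite{Tot} on the \emph{resolution property}, which asks that every coherent sheaf be a quotient of a vector bundle. We say that $X$ has the \emph{equivariant resolution property} if every equivariant coherent sheaf is an equivariant quotient of a toric vector bundle. We work over an arbitrary field.

\subsection{Toric vector bundles without line bundles}
Payne~\cite[Ex.~4.13]{Pay} moved two rays of the fan over a cube and obtained a threefold on which all toric vector bundles of rank at most $3$ are trivial; its fan is recalled in Example~\ref{ex:payne}. He left open what happens in higher rank, and whether this variety has the resolution property. Gharib and Karu~\cite{GK} studied its $K$-theory. Perling and Schr\"oer~\cite{PS} found nontrivial vector bundles of rank $3$ on it, which by Payne's result cannot be toric. Cristancho~\cite{Cri} excluded nontrivial toric vector bundles of rank $4$ with trivial Chern class and affinely independent Chern roots. We show that these obstructions disappear in high rank.

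\begin{theorem}\label{thm:payne}
Payne's threefold carries a nontrivial toric vector bundle. It has the equivariant resolution property and the resolution property.
\end{theorem}

The bundle is explicit and has rank $234\,428$; we have not tried to minimize this number. It comes from the following general construction. The terms are explained in Section~\ref{ssec:introhinge}.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a complete fan of dimension $3$ with a balanced system of $r$ hinged functions. Let $\sigma$ be a maximal cone on which some member of the system is linear. Then $X_\Delta$ carries a nontrivial toric vector bundle of rank $r$ with an eigensection whose zero set is $X_\Delta\setminus U_\sigma$.

If every maximal cone has this property, then $X_\Delta$ has the equivariant resolution property and the resolution property.
\end{theorem}

\subsection{Applications}
The standard way to remove all line bundles from a projective toric threefold is to perturb the rays of its fan, as in Fulton's example~\cite[pp.~25--26]{Ful}. For a class of fans that includes the fan over the cube, we prove that a general small perturbation keeps enough vector bundles. A $3$-polytope is \emph{cubical} if all its facets are quadrilaterals.

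\begin{theorem}\label{thm:deform}
Let $\Pi=-\Pi\subset N_\R$ be a rational cubical $3$-polytope with vertices $(f_\rho)_{\rho\in V}$, whose face fan defines a toric variety of Picard number one. Let $g\in N_\Q^V$ lie outside a certain finite union of hyperplanes. For rational $\eps>0$, let $\Delta_\eps$ be obtained from the face fan by replacing each $f_\rho$ with $f_\rho+\eps g_\rho$. If $\eps$ is sufficiently small, then $X_{\Delta_\eps}$ has trivial Picard group, carries nontrivial toric vector bundles, and has the equivariant resolution property.
\end{theorem}

Perling and Schr\"oer~\cite[Sec.~6]{PS} defined complete fans $\Delta_n(u)$, for $n\geq3$ and $u\geq 2$, whose toric varieties have dimension $n$ and trivial Picard group. Cristancho~\cite{Cri} showed that they have no nontrivial toric vector bundles with trivial Chern class and affinely independent Chern roots. A second construction settles the existence problem for them too.

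\begin{theorem}\label{thm:ps}
For all $n\geq3$ and $u\geq2$, the variety $X_{\Delta_n(u)}$ carries a nontrivial toric vector bundle of rank $n^2+n-2$.
\end{theorem}

Our hypotheses are sufficient conditions only. We do not decide the displayed question for an arbitrary complete fan.

\subsection{Hinged functions and balanced systems}\label{ssec:introhinge}
A \emph{hinged function} on $\Delta$ is a strictly convex support function on a fan obtained from $\Delta$ by cutting some four-sided cones along a diagonal. Each cut cone, or \emph{hinge}, determines a segment in $M_\R$. A \emph{balanced system} consists of two families of hinged functions whose segments, cone by cone, are negatives of each other.

A hinged function defines a reflexive sheaf of rank one that is not invertible at its hinges. In the spirit of Serre's construction~\cite{OSS}, our bundles are extensions in which these singularities cancel in pairs. Convexity ensures that the cancellation at one fixed point does not disturb the others. The remaining difficulty is to match all the torus weights using finitely many functions, and we do this with a closed walk in the character lattice. Schr\"oer and Vezzosi~\cite{SV} and Perling and Schr\"oer~\cite{PS} earlier used modifications of a nonprojective variety to construct bundles that need not be equivariant. The proof of Theorem~\ref{thm:ps} follows their strategy of descending a bundle that is trivial on the exceptional locus.

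\subsection{Organization}
Section~\ref{sec:setup} fixes conventions and records a criterion for the resolution property. Hinged functions are studied in Section~\ref{sec:hinged}. Section~\ref{sec:bundles} contains the two constructions, including the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:payne}, \ref{thm:deform} and~\ref{thm:ps} are proved in Section~\ref{sec:applications}.

\section{Toric vector bundles and the resolution property}\label{sec:setup}

Let $\Delta$ be a complete fan in $N_\R\neq0$, let $M$ be the lattice dual to $N$, and let $X=X_\Delta$ have dense torus $T$. A ray $\rho$ has primitive generator $v_\rho$ and divisor $D_\rho$. For a maximal cone $\sigma$, the complement of the affine chart $U_\sigma$ is the union of the $D_\rho$ with $\rho\not\subset\sigma$. An \emph{eigensection} is a section that is an eigenvector for $T$. Our references for toric geometry are \cite{CLS,Ful}.

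\subsection{Klyachko filtrations}\label{ssec:klyachko}
Let $E$ be a finite dimensional vector space. A basis of $E$, together with an integer \emph{level} for each basis vector, defines a decreasing filtration: its $i$-th step is spanned by the basis vectors of level at least $i$. The filtration is unchanged if we add to a basis vector a multiple of another one of the same or higher level.

We use Klyachko's theorem in the following form~\cite{Kly}; see also~\cite{HMP}. Suppose that we are given a filtration $E^\rho(\cdot)$ of $E$ for every ray. Suppose also that each maximal cone $\sigma$ has a \emph{frame}: a basis $e_1,\dots,e_r$ of $E$ with \emph{weights} $u_1,\dots,u_r\in M$ such that, for each $\rho\subset\sigma$, the levels $\langle u_j,v_\rho\rangle$ define $E^\rho(\cdot)$. Then there is a toric vector bundle $\cE$ extending $E\otimes\cO_T$ that is freely generated over $U_\sigma$ by the sections $e_j\otimes\chi^{-u_j}$.

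In particular, $e\otimes\chi^{-u}$ is regular along $D_\rho$ if $e\in E^\rho(\langle u,v_\rho\rangle)$, and it vanishes along $D_\rho$ if $e\in E^\rho(\langle u,v_\rho\rangle+1)$.

\subsection{A criterion for the resolution property}
The next lemma is the usual argument for an ample family of line bundles, applied to vector bundles.

\begin{lemma}\label{lem:resolution}
Suppose that for every maximal cone $\sigma$ there is a toric vector bundle $\cE_\sigma$ with an eigensection whose zero set is $X\setminus U_\sigma$. Then $X$ has the equivariant resolution property and the resolution property.
\end{lemma}
\begin{proof}
After twisting by a character, the section is an equivariant map $\cE_\sigma^\vee\to\cO_X$. Its image $\cI_\sigma$ is an ideal sheaf with zero set $X\setminus U_\sigma$. For a coherent sheaf $\cF$, Deligne's formula~\cite[Appendix]{RD} states that
\[
\Gamma(U_\sigma,\cF)=\varinjlim_k\operatorname{Hom}(\cI_\sigma^k,\cF).
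\]
Since $\cI_\sigma^k$ is a quotient of $(\cE_\sigma^\vee)^{\otimes k}$, each section of $\cF$ over $U_\sigma$ lies in the image of a global map $(\cE_\sigma^\vee)^{\otimes k}\to\cF$. Applying this to finitely many generators on each chart gives a surjection from a vector bundle onto $\cF$. If $\cF$ is equivariant, choose the generators to be eigensections. They lift to eigenvectors in $\operatorname{Hom}(\cI_\sigma^k,\cF)$, so the surjection becomes equivariant once its summands are twisted by characters.
\end{proof}

\section{Hinged functions}\label{sec:hinged}

In this section $\Delta$ is a complete fan of dimension $3$. A \emph{quadrilateral} is a maximal cone with four rays, and a \emph{diagonal} is the cone spanned by two opposite rays of a quadrilateral.

\subsection{Hinges and flipped edges}

\begin{definition}
A \emph{hinged function} is a convex, rational, piecewise linear function $\phi:N_\R\to\R$ whose maximal domains of linearity are the maximal cones of $\Delta$, except that some quadrilaterals are cut in two along a diagonal. These quadrilaterals are the \emph{hinges} of $\phi$.
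\end{definition}

If $\sigma$ is not a hinge and $\phi|_\sigma=u$, then convexity gives $\phi>u$ outside $\sigma$.

Let $\sigma$ be a hinge of $\phi$. Let $l_1,l_2$ generate the rays of the diagonal along which $\sigma$ is cut, and let $h_1,h_2$ generate the other two rays. There is a relation
\begin{equation}\label{eq:relation}
c_1h_1+c_2h_2=d_1l_1+d_2l_2,\qquad c_i,d_i>0.
\end{equation}
Since $\phi$ is strictly convex across the diagonal, we have
\[
\kappa=c_1\phi(h_1)+c_2\phi(h_2)-d_1\phi(l_1)-d_2\phi(l_2)>0.
\]
Let $a\in M_\Q$ agree with $\phi$ on $h_1,h_2,l_1$, and let $b\in M_\Q$ agree with $\phi$ on $h_1,h_2,l_2$. Then $a(l_2)=\phi(l_2)+\kappa/d_2$ and $b(l_1)=\phi(l_1)+\kappa/d_1$. Therefore
\begin{equation}\label{eq:min}
\phi=\min(a,b)\quad\text{on the four rays of }\sigma.
\end{equation}
We call $e_\sigma(\phi)=[a,b]\subset M_\R$ the \emph{flipped edge} of $\phi$ at $\sigma$. Its midpoint $m=m_\sigma(\phi)$ is determined by
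\begin{equation}\label{eq:midpoint}
m(h_i)=\phi(h_i),\qquad m(l_i)=\phi(l_i)+\frac{\kappa}{2d_i}.
\end{equation}
Adding $u\in M_\Q$ to $\phi$ translates all its flipped edges by $u$. The \emph{type} of a hinge is the cone $\sigma$ together with the flipped edge up to translation. Once the relation~\eqref{eq:relation} is fixed, the type depends only on the diagonal and on $\kappa$.

\begin{definition}
A \emph{balanced system} consists of two finite families $(\phi_\alpha)_{\alpha\in A}$ and $(\psi_\beta)_{\beta\in B}$ of hinged functions such that, for every quadrilateral $\sigma$, the multisets
\[
\{e_\sigma(\phi_\alpha)\mid \sigma\text{ is a hinge of }\phi_\alpha\}
\quad\text{and}\quad
\{-e_\sigma(\psi_\beta)\mid\sigma\text{ is a hinge of }\psi_\beta\}
\]
are equal. The system has $|A|+|B|$ members, and repetitions are allowed.
\end{definition}

A balanced system stays balanced if we exchange its two families, or multiply all its members by the same positive integer.

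\subsection{A separation property}
Suppose that $e_\sigma(\phi)=-e_\sigma(\psi)=[a,b]$. By~\eqref{eq:min},
\begin{equation}\label{eq:minmax}
\phi=\min(a,b)\quad\text{and}\quad-\psi=\max(a,b)\qquad\text{on the rays of }\sigma.
\end{equation}

\begin{lemma}\label{lem:separation}
In this situation, let $\tau\neq\sigma$ be a maximal cone. Then $a-b$ has constant nonzero sign on the set $\{x\in\tau\mid\phi(x)+\psi(x)<0\}$.
\end{lemma}
\begin{proof}
The function $\theta=\phi+\psi$ is convex and positively homogeneous, so $\Omega=\{\theta<0\}$ is a convex cone. The plane $H=\{a=b\}$ is spanned by $h_1$ and $h_2$. By~\eqref{eq:minmax}, $\theta(l_i)<0$ and $\theta(h_i)=0$. Hence the vector $w$ given by either side of~\eqref{eq:relation} lies in $\Omega$. Also $\theta(-h_i)\geq-\theta(h_i)=0$, so $\Omega$ misses the lines $\R h_1$ and $\R h_2$.

The convex set $\Omega\cap H$ therefore lies in the component of $H\setminus(\R h_1\cup\R h_2)$ that contains $w$. This component is $\R_{>0}h_1+\R_{>0}h_2$, which lies in the interior of $\sigma$. Thus the convex set $\Omega\cap\tau$ does not meet $H$.
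\end{proof}

\subsection{Balanced systems from closed walks}
Functions with two hinges can be joined end to end. The following proposition says when the resulting chain closes up.

\begin{proposition}\label{prop:walk}
Let $G$ be a finite connected bipartite graph whose vertices are hinge types, with parts $S^-$ and $S^+$. Suppose that each edge $e$ is labeled by a hinged function $\phi_e$ with exactly two hinges, whose types are the endpoints of $e$. Let $m_e^\pm$ be the midpoint of the flipped edge of $\phi_e$ at the endpoint in $S^\pm$, and put $d_e=m_e^+-m_e^-$. If
\[
\sum_e n_ed_e=0
\]
for positive integers $n_e$, then there is a balanced system with $2\sum_en_e$ members, in which every $\phi_e$ occurs up to adding a linear function.
\end{proposition}
\begin{proof}
Replace each edge $e$ by $2n_e$ parallel copies. The resulting multigraph is connected and has even degrees, so it has a closed Euler walk
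\[
t_0,e_1,t_1,\dots,e_{2n},t_{2n}=t_0,\qquad t_0\in S^-,\quad n=\sum_en_e.
\]
Put $y_k=d_{e_1}+\dots+d_{e_k}$, so that $y_0=y_{2n}=0$.

For odd $k$, add a linear function to $\phi_{e_k}$ so that its midpoint at $t_{k-1}\in S^-$ becomes $y_{k-1}$. Its midpoint at $t_k$ is then $y_k$. These functions form the first family.

For even $k$, add a linear function to $\phi_{e_k}$ so that its midpoint at $t_{k-1}\in S^+$ becomes $-y_{k-1}$. Its midpoint at $t_k$ is then $-y_{k-1}-d_{e_k}=-y_k$. These functions form the second family.

For each $k$ modulo $2n$, the functions numbered $k$ and $k+1$ belong to different families. Their flipped edges at $t_k$ are translates of each other with opposite midpoints, so they are negatives of each other. Every hinge of every member occurs in exactly one such pair.
\end{proof}

\section{Toric vector bundles from convex functions}\label{sec:bundles}

\subsection{Toric vector bundles from balanced systems}

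\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\phi_\alpha)_{\alpha\in A}$ and $(\psi_\beta)_{\beta\in B}$ be the balanced system. After scaling, we may assume that all linear pieces and all endpoints of flipped edges lie in $M$.

For each quadrilateral, choose a bijection that realizes the equality of the two multisets. This gives a set of \emph{joints} $j=(\sigma_j,\alpha_j,\beta_j)$ with
\[
e_{\sigma_j}(\phi_{\alpha_j})=-e_{\sigma_j}(\psi_{\beta_j})=[a_j,b_j],
\]
such that each hinge of each member belongs to exactly one joint. For a joint $j$ and any ray $\rho$ of $\Delta$, set
\[
z_j(\rho)=\begin{cases}1&\text{if }a_j(v_\rho)>b_j(v_\rho),\\0&\text{otherwise.}\end{cases}
\]
Let $E$ have basis $\{p_\alpha\}_{\alpha\in A}\cup\{q_\beta\}_{\beta\in B}$. Define $E^\rho(\cdot)$ by the following basis and levels:
\begin{equation}\label{eq:filtration}
p_\alpha\ \text{ at level }\phi_\alpha(v_\rho),\qquad
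q_\beta+\sum_{j\,:\,\beta_j=\beta}z_j(\rho)\,p_{\alpha_j}\ \text{ at level }-\psi_\beta(v_\rho).
\end{equation}
We construct a frame on an arbitrary maximal cone $\tau$.

First consider a joint $j$ with $\sigma_j\neq\tau$. By Lemma~\ref{lem:separation}, $z_j$ takes a single value $z_j(\tau)$ on the rays of $\tau$ where $\phi_{\alpha_j}+\psi_{\beta_j}<0$. If there are no such rays, put $z_j(\tau)=0$. On the remaining rays of $\tau$ we have $\phi_{\alpha_j}\geq-\psi_{\beta_j}$, so the coefficient $z_j(\rho)$ has no effect on the filtration. We may therefore replace $z_j(\rho)$ by $z_j(\tau)$ in~\eqref{eq:filtration} for every $\rho\subset\tau$. Put
\[
q'_\beta=q_\beta+\sum_{j\,:\,\beta_j=\beta,\ \sigma_j\neq\tau}z_j(\tau)\,p_{\alpha_j}.
\]
The filtrations $E^\rho(\cdot)$ with $\rho\subset\tau$ now split simultaneously into summands of three kinds.
\begin{enumerate}
\item If $\phi_\alpha$ is linear on $\tau$, the line spanned by $p_\alpha$ is a summand. It has the frame $p_\alpha$ with weight $\phi_\alpha|_\tau$.
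\item If $\psi_\beta$ is linear on $\tau$, the line spanned by $q'_\beta$ is a summand. It has the frame $q'_\beta$ with weight $-\psi_\beta|_\tau$.
\item If $j$ is a joint with $\sigma_j=\tau$, the plane spanned by $p=p_{\alpha_j}$ and $q=q'_{\beta_j}$ is a summand.
\end{enumerate}
In the third case, \eqref{eq:minmax} says that $q+z_j(\rho)p$ has level $\max(a_j,b_j)(v_\rho)$ and $p$ has level $\min(a_j,b_j)(v_\rho)$. We claim that
\[
q+p\ \text{ with weight }a_j,\qquad q\ \text{ with weight }b_j
\]
is a frame. It gives the correct pair of levels on each ray of $\tau$. Where $a_j>b_j$, the line of higher level is spanned by $q+p$, and $z_j=1$. Where $a_j<b_j$, that line is spanned by $q$, and $z_j=0$. Where $a_j=b_j$, the filtration has a single jump. This proves the claim.

Every maximal cone has a frame, so~\eqref{eq:filtration} defines a toric vector bundle $\cE$ of rank $r=|A|+|B|$.

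Now let $\sigma$ be as in the statement. Exchanging the families at the outset if necessary, we may assume that some $\phi_\alpha$ restricts to a linear function $u$ on $\sigma$. By (1), the section $s=p_\alpha\otimes\chi^{-u}$ belongs to a basis of $\cE$ over $U_\sigma$. For $\rho\not\subset\sigma$ we have $\phi_\alpha(v_\rho)>\langle u,v_\rho\rangle$, so $s$ is regular and vanishes along $D_\rho$. Hence $s$ is a global eigensection with zero set $X_\Delta\setminus U_\sigma$.

A nonzero section of a free bundle on $X_\Delta$ vanishes nowhere, so $\cE$ is nontrivial. The last assertion of the theorem follows from Lemma~\ref{lem:resolution}.
\end{proof}

\subsection{Beyond dimension three}
Let $\Delta$ now be a complete fan of dimension $n\geq3$. Suppose that a fan $\Sigma$ has the same maximal cones as $\Delta$, except that one cone $\sigma$ is cut into two cones $\tau$ and $\tau'$ along a wall $\gamma$. The morphism $\pi:X_\Sigma\to X_\Delta$ contracts the curve $C=V(\gamma)$ to a point and is an isomorphism elsewhere.

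\begin{lemma}\label{lem:descent}
A toric vector bundle $\cE$ on $X_\Sigma$ whose restriction to $C$ is free is the pullback of a toric vector bundle on $X_\Delta$.
\end{lemma}
\begin{proof}
It suffices to find a basis of eigensections over $\pi^{-1}(U_\sigma)=U_\tau\cup U_{\tau'}$. Choose a basis of eigenvectors of $H^0(C,\cE|_C)$, and lift it to eigensections over each of the affine charts $U_\tau$ and $U_{\tau'}$. Each lift is a basis at the fixed point, hence on the whole chart. The transition matrix $g$ on $U_\gamma$ has entries of the form $c_{ij}\chi^{u_i-u_j}$ for fixed characters $u_i$, and it restricts to the identity on $C\cap U_\gamma$.

Fix a lattice point $x$ in the relative interior of $\gamma$, and call $\langle m,x\rangle$ the \emph{order} of $\chi^m$. The monomials in $g-1$ have order at least some $d\geq1$. We also have $\gamma^\vee=\tau^\vee\cup\tau'^\vee$, because a segment from a point of $\tau$ to a point of $\tau'$ stays in $\sigma$ and so meets $\gamma$. We can thus distribute the entries of $g-1$ to write $g=1+Y+Y'$, with $Y$ regular on $U_\tau$ and $Y'$ regular on $U_{\tau'}$. Both matrices are strictly triangular for the ordering of the numbers $\langle u_i,x\rangle$, so they are nilpotent. Changing the two bases replaces $g$ by
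\[
(1+Y)^{-1}g\,(1+Y')^{-1}=1-(1+Y)^{-1}YY'(1+Y')^{-1},
\]
which differs from the identity by monomials of order at least $2d$. The orders $\langle u_i-u_j,x\rangle$ are bounded, so after finitely many steps $g=1$.
\end{proof}

The next construction is modeled on the monad of the null correlation bundle~\cite{OSS}.

\begin{proposition}\label{prop:monad}
If $X_\Sigma$ is projective and $\Delta$ has $m$ maximal cones, then $X_\Delta$ carries a nontrivial toric vector bundle of rank $2m-2$.
\end{proposition}
\begin{proof}
Let $\cL$ be an ample toric line bundle on $X_\Sigma$. For each maximal cone $\eta$ of $\Sigma$, it has an eigensection $s_\eta$ whose nonvanishing locus is $U_\eta$. Let $\mathbf{s}$ be the list of the $m-1$ sections $s_\eta$ with $\eta\neq\tau,\tau'$, and consider
\[
\cL^{-1}\xrightarrow{\ (s_{\tau'},\,-s_\tau,\,\mathbf{s},\,\mathbf{0})\ }\cO^{\oplus 2m}
\xrightarrow{\ (s_\tau,\,s_{\tau'},\,\mathbf{0},\,\mathbf{s})\ }\cL.
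\]
The composite is zero. The first map is injective and the second is surjective on every fiber. Both maps are equivariant after twisting $\cL^{-1}$ and the middle summands by suitable characters. The cohomology $\cE$ is therefore a toric vector bundle of rank $2m-2$.

The sections in $\mathbf{s}$ vanish on $C$. There the complex is the direct sum of the exact Koszul complex of $(s_\tau,s_{\tau'})$ and a free bundle, so $\cE$ descends by Lemma~\ref{lem:descent}. Finally, $c(\cE)=(1-c_1(\cL)^2)^{-1}$, which gives $c_2(\cE)\,c_1(\cL)^{n-2}=c_1(\cL)^n>0$. Hence $\cE$ is not free, and neither is the descended bundle.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Payne's threefold}

\begin{example}\label{ex:payne}
The fan $\Delta$ of Payne's threefold~\cite[Ex.~4.13]{Pay} has rays spanned by
\begin{align*}
f_1&=(1,2,3),&f_2&=(1,-1,2),&f_3&=(-1,-1,1),&f_4&=(-1,1,1),\\
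f_5&=(1,1,-1),&f_6&=(1,-1,-1),&f_7&=(-1,-1,-1),&f_8&=(-1,1,-1).
\end{align*}
We name cones by the indices of their rays, and write $\phi_i=\phi(f_i)$. Each of the six maximal cones $\delta_i$ is a quadrilateral. The linear relation among its rays gives a linear form $\kappa_i$:
\[
\begin{array}{ll@{\qquad}ll}
\delta_1=1234:&\kappa_1=6\phi_1+9\phi_3-8\phi_2-11\phi_4,&
\delta_4=2367:&\kappa_4=3\phi_3+2\phi_6-2\phi_2-3\phi_7,\\
\delta_2=5678:&\kappa_2=\phi_6+\phi_8-\phi_5-\phi_7,&
\delta_5=3478:&\kappa_5=\phi_3+\phi_8-\phi_4-\phi_7,\\
\delta_3=1256:&\kappa_3=6\phi_1+11\phi_6-8\phi_2-9\phi_5,&
\delta_6=1458:&\kappa_6=5\phi_4+3\phi_5-2\phi_1-4\phi_8.
\end{array}
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:payne}]
Cut $\delta_1,\dots,\delta_6$ along the diagonals $24$, $57$, $25$, $27$, $47$, $18$, respectively, to obtain a simplicial fan $\Sigma$. A piecewise linear function on $\Sigma$ is linear on $\delta_i$ when $\kappa_i=0$, and is strictly convex across the diagonal of $\delta_i$ when $\kappa_i>0$. Define four such functions by $\phi_6=\phi_7=\phi_8=0$ and the following values.
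\[
\begin{array}{c|ccccc|l}
&\phi_1&\phi_2&\phi_3&\phi_4&\phi_5&\text{nonzero }\kappa_i\\\hline
\phi^A&5&3&2&2&0&\kappa_3=6,\ \kappa_1=2\\
\phi^B&20&15&10&8&0&\kappa_5=2,\ \kappa_1=2\\
\phi^C&59/3&15&10&8&-2/9&\kappa_5=2,\ \kappa_2=2/9\\
\phi^D&22&33/2&11&9&0&\kappa_5=2,\ \kappa_6=1
\end{array}
\]
Convexity can be checked wall by wall. For each of the twelve walls of $\Delta$, the relation among the rays of the two adjacent cones of $\Sigma$ gives a linear form whose positivity expresses strict convexity across that wall. These forms and their values are as follows.
\[
\begin{array}{l|l|cccc}
\text{walls}&\text{form}&\phi^A&\phi^B&\phi^C&\phi^D\\\hline
12&11\phi_4+9\phi_5+8\phi_2-6\phi_1&16&88&88&99\\
23,\,34,\,37&2\phi_2+2\phi_4+3\phi_7-3\phi_3&4&16&16&18\\
26,\,56,\,67&2\phi_2+3\phi_5+3\phi_7-2\phi_6&6&30&88/3&33\\
14&2\phi_2+3\phi_8-\phi_4&4&22&22&24\\
15&10\phi_2+11\phi_8+3\phi_5-2\phi_1&20&110&110&121\\
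48&2\phi_1+3\phi_7+\phi_8-2\phi_4&6&24&70/3&26\\
58&2\phi_1+5\phi_7+2\phi_5-\phi_8&10&40&350/9&44\\
78&\phi_4+\phi_5+\phi_7-\phi_8&2&8&70/9&9
\end{array}
\]
All entries are positive, so each of the four functions is hinged, with exactly two hinges.

Functions that share a hinge $\delta_i$ have the same value of $\kappa_i$, hence the same type there. They therefore label the edges of a connected bipartite graph with parts $S^-=\{\delta_3,\delta_5\}$ and $S^+=\{\delta_1,\delta_2,\delta_6\}$. Equation~\eqref{eq:midpoint} gives the midpoints.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
&m^-&m^+&d=m^+-m^-\\\hline
\phi^A&\frac1{24}(31,4,27)&\frac1{88}(-27,4,153)&\frac1{132}(-211,-16,81)\\
\phi^B&\frac12(-10,-1,9)&\frac1{88}(-115,-84,681)&\frac5{88}(65,-8,57)\\
\phi^C&\frac12(-10,-1,9)&\frac1{18}(-1,-1,0)&\frac1{18}(89,8,-81)\\
\phi^D&\frac12(-11,-1,10)&\frac1{16}(-1,72,71)&\frac1{16}(87,80,-9)
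\end{array}
\]
We have
\[
1577\,(-211,-16,81)+1386\,(65,-8,57)+2530\,(89,8,-81)+201\,(87,80,-9)=0.
\]
After multiplication by $5/12$, this reads
\[
86735\,d_A+10164\,d_B+18975\,d_C+1340\,d_D=0.
\]
Proposition~\ref{prop:walk} gives a balanced system with $2\cdot117214=234428$ members. The functions $\phi^A$ and $\phi^C$ have no hinge in common, so on every maximal cone some member of the system is linear. Theorem~\ref{thm:main} now gives all the assertions.
\end{proof}

\subsection{Deformations of cubical fans}
Theorem~\ref{thm:deform} covers infinitely many combinatorial types. For odd $k\geq3$, take a rational $k$-gon $Q$ close to a regular one, and let $\Pi$ be polar to the antiprism with bases $Q\times\{1\}$ and $-Q\times\{-1\}$. The triangles of the antiprism form a band that contains all its vertices. So every polytope with the same normal fan is homothetic to it, and the Picard number is one. For $k=3$, the polytope $\Pi$ is a linear image of the cube.

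\begin{proof}[Proof of Theorem~\ref{thm:deform}]
Let $F$ be the set of maximal cones of the face fan. Euler's formula gives $|V|=|F|+2$. For $\sigma\in F$, let $x_\sigma\in M_\Q$ be the vertex of the polar polytope $\Pi^\circ$ with $\langle x_\sigma,f_\rho\rangle=1$ for $\rho\subset\sigma$.

For small $\eps$, $\Delta_\eps$ is a complete fan of the same combinatorial type. Choose nonzero relations $\sum_{\rho\subset\sigma}c^\eps_{\sigma\rho}(f_\rho+\eps g_\rho)=0$ whose coefficients are the $3\times 3$ minors of these vectors, and define
\[
\kappa^\eps:\Q^V\to\Q^F,\qquad\kappa^\eps(\phi)_\sigma=\sum_{\rho\subset\sigma}c^\eps_{\sigma\rho}\phi_\rho.
\]
Its kernel is the space of rational piecewise linear functions on $\Delta_\eps$. By hypothesis $\ker\kappa^0=M_\Q\oplus\Q\mathbf1$, so $K=\operatorname{coker}\kappa^0$ has dimension $2$. Fix a complement $W$ of $\ker\kappa^0$, and let $w_\sigma\in K$ be the class of the basis vector indexed by $\sigma$. We have
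\[
\kappa^\eps(\mathbf1)_\sigma=-\eps\sum_{\rho\subset\sigma}c^\eps_{\sigma\rho}\langle x_\sigma,g_\rho\rangle.
\]
Let $h=h(g)\in K$ be the class of $\lim_{\eps\to0}\kappa^\eps(\mathbf1)/\eps$.

\emph{Step 1: the choice of $g$.}
We claim that the linear map $g\mapsto h(g)$ is surjective. Otherwise there is a nonzero $(\lambda_\sigma)\in\Q^F$ with $\sum_{\sigma\supset\rho}\lambda_\sigma c^0_{\sigma\rho}x_\sigma=0$ for every $\rho$. Any three vertices of a facet of $\Pi^\circ$ are linearly independent. So each ray lies in either none or at least four of the cones with $\lambda_\sigma\neq0$. The incidence graph of these cones and their rays is then a planar bipartite graph of minimum degree at least $4$, which is impossible.

We require that $h$ not be a multiple of any nonzero $w_\sigma$. By the claim, this excludes finitely many hyperplanes.

\emph{Step 2: the Picard group.}
The maps $W\oplus\Q\to\Q^F$ given by $(D,t)\mapsto\kappa^\eps(D+t\mathbf1/\eps)$ converge to an injective map, since $h\neq0$. For small $\eps>0$, the kernel of $\kappa^\eps$ therefore consists of the linear functions alone. Hence the Picard group is trivial.

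The image of $\kappa^\eps$ is then a hyperplane. We can choose a rational equation $\omega^\eps=(\omega^\eps_\sigma)$ for it that converges to $\omega_\sigma=\det(h,w_\sigma)$, where the determinant is taken in a fixed basis of $K$.

\emph{Step 3: functions with two hinges.}
Let $S=\{\sigma\mid w_\sigma\neq0\}$. For $\sigma\in S$ we have $\omega_\sigma\neq0$. Fix $w_*\in K$ with $\det(h,w_*)=1$, and write
\[
w_\sigma/\omega_\sigma=w_*+s_\sigma h.
\]
Then $s_\sigma=s_\tau$ if and only if $w_\sigma$ and $w_\tau$ are parallel. Let $S^-\subset S$ be the set where $s_\sigma$ is smallest, and let $S^+=S\setminus S^-$. Both are nonempty, because the $w_\sigma$ span $K$.

Let $\sigma\in S^-$ and $\tau\in S^+$. Since $w_\sigma,w_\tau$ form a basis of $K$, the map $W\to\Q^{F\setminus\{\sigma,\tau\}}$ induced by $\kappa^\eps$ is an isomorphism for $\eps=0$, and so for small $\eps$. Hence there is a unique $\phi_{\sigma\tau}\in\mathbf1+W$ with $\kappa^\eps(\phi_{\sigma\tau})$ supported on $\{\sigma,\tau\}$, and $\phi_{\sigma\tau}=\mathbf1+O(\eps)$. The limit of $\kappa^\eps(\phi_{\sigma\tau})/\eps$ has class
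\[
h=\frac{w_\tau/\omega_\tau-w_\sigma/\omega_\sigma}{s_\tau-s_\sigma}.
\]
Together with Step 2, this shows that for small $\eps>0$,
\begin{equation}\label{eq:signs}
\omega^\eps_\tau\,\kappa^\eps(\phi_{\sigma\tau})_\tau=-\omega^\eps_\sigma\,\kappa^\eps(\phi_{\sigma\tau})_\sigma>0.
\end{equation}

Extend $\phi_{\sigma\tau}$ to a piecewise linear function, cutting each of $\sigma$ and $\tau$ along the diagonal that makes it convex on that cone. Its linear pieces converge to the vertices of $\Pi^\circ$, so it is strictly convex across the walls of $\Delta_\eps$. It is thus a hinged function with hinges $\sigma$ and $\tau$. By~\eqref{eq:midpoint}, its two midpoints converge to $x_\sigma$ and $x_\tau$.

Rescale each $\phi_{\sigma\tau}$ so that the number in~\eqref{eq:signs} equals $1$. The type of each hinge then depends only on its cone. We obtain a labeling of the complete bipartite graph on $S^-$ and $S^+$, in which $d_{\sigma\tau}$ is a positive multiple of $x_\tau-x_\sigma+O(\eps)$.

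\emph{Step 4: the vectors $x_\tau-x_\sigma$ positively span $M_\R$.}
The antipodal map induces involutions of $\Q^V$ and $\Q^F$ that are compatible with $\kappa^0$ and have trace zero. Its trace on $\ker\kappa^0$ is $-3+1=-2$. So its trace on $K$ is $-2$, and it acts on $K$ as $-1$. Thus $w_{-\sigma}$ and $w_\sigma$ span the same subspace, and both $S^-$ and $S^+$ are stable under $\sigma\mapsto-\sigma$. The set of vectors $x_\tau-x_\sigma$ is therefore centrally symmetric, and its linear span contains every $x_\sigma$ with $\sigma\in S$.

It remains to show that these $x_\sigma$ do not lie in a plane $L$ through the origin. Suppose that they do. They are then vertices of the polygon $\Pi^\circ\cap L$, and each facet of $\Pi^\circ$ contains at most two of them, which must be adjacent in the polygon. For each ray we have $\sum_{\sigma\supset\rho}c^0_{\sigma\rho}w_\sigma=0$. So a facet that contains one of these vertices contains a second one, with a parallel vector $w$. Each $x_\sigma$ lies on four facets, and two vertices share at most two facets. Hence both neighbors of $x_\sigma$ in the polygon come from $S$ and have vectors parallel to $w_\sigma$. Going around the polygon, all the $w_\sigma$ are parallel, a contradiction.

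Positive spanning is an open condition. For small $\eps$, the rational vectors $d_{\sigma\tau}$ therefore satisfy a linear relation with positive integer coefficients, and Proposition~\ref{prop:walk} gives a balanced system. Each of $S^-$ and $S^+$ contains an antipodal pair, so no cone is a hinge of every $\phi_{\sigma\tau}$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\subsection{The varieties of Perling and Schr\"oer}

\begin{example}\label{ex:ps}
Let $e_1,\dots,e_n$ be the standard basis of $N=\Z^n$. Put $u_i=1$ for $i<n$ and $u_n=u$. The rays of $\Delta_n(u)$ are spanned by
\[
e=e_n,\qquad h=-e_n,\qquad f_i=e_i\ \ (i<n),\qquad f_n=-\sum_{i<n}e_i,\qquad g_i=u_ih-f_i\ \ (i\leq n).
\]
Its $\binom{n+1}2$ maximal cones are $\delta_i=\cone(e,g_i,f_k\mid k\neq i)$ for $i\le n$ and $\delta_{ij}=\cone(h,g_i,g_j,f_k\mid k\neq i,j)$ for $i<j\le n$; see~\cite[Sec.~6]{PS}.
\end{example}

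\begin{proof}[Proof of Theorem~\ref{thm:ps}]
Let $P\subset M_\R$ be the polytope defined by
\[
\langle m,e\rangle\leq1,\qquad\langle m,h\rangle\leq0,\qquad\langle m,f_i\rangle\leq\tfrac2n,\qquad\langle m,g_i\rangle\leq1-\tfrac2n.
\]
In the coordinates $t=\langle m,e\rangle$ and $y_i=\frac2n-\langle m,f_i\rangle$, it is given by
\[
0\leq t\leq1,\qquad y_1+\dots+y_n=2,\qquad0\leq y_i\leq1+u_it.
\]
We list its vertices and their outer normal cones.
\begin{itemize}
\item The facet $t=0$ is a hypersimplex. Its vertex with $y_i=y_j=1$ has normal cone $\delta_{ij}$.
\item The facet $t=1$ is a simplex. Its vertex with $y_i=2$ has normal cone $\delta_i$ if $i<n$, and $\cone(e,f_1,\dots,f_{n-1})$ if $i=n$.
\item If $0<t<1$, at most one of the inequalities $y_i\leq1+u_it$ is tight. A vertex in this range must therefore have $y_i=2=1+u_it$ for some $i$. This forces $i=n$ and $t=1/u$, and the normal cone is $\cone(g_n,f_1,\dots,f_{n-1})$.
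\end{itemize}
Thus the normal fan of $P$ has the same maximal cones as $\Delta_n(u)$, except that $\delta_n$ is cut in two. Proposition~\ref{prop:monad} gives a nontrivial toric vector bundle of rank $2\binom{n+1}2-2=n^2+n-2$.
\end{proof}

\end{document}
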